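\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{A short proof of the diameter bound for the Sylow graph of an almost simple group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{teor}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\di}{d}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\FF}{\mathbb F}

\begin{document}
\maketitle

\begin{abstract}
The Sylow graph of a finite group $G$ has the prime divisors of $|G|$ as its
vertices, and joins $p$ to every prime divisor of $|N_G(P):PC_G(P)|$, where $P$ is
a Sylow $p$-subgroup of $G$. We give a short proof of the following result of
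Kazarin, Mart\'{\i}nez-Pastor and P\'erez-Ramos.

Theorem: The Sylow graph of a finite almost simple group is connected, of diameter
at most $5$.

The main tool is the determinant of the action on an elementary abelian normal
subgroup of $P$. The proof gives the bound $4$ when the socle is not sporadic.
\end{abstract}

\section{Introduction}
Apart from algebraic groups and their automorphism groups, the groups in this note
are finite.

Write $\pi(G)$ for the set of primes dividing $|G|$. For $p\in\pi(G)$ and
$P\in\Syl_p(G)$ put $A_p(G)=N_G(P)/PC_G(P)$, and write $p\rightarrow s$ when the
prime $s$ divides $|A_p(G)|$. The \emph{Sylow graph} $\Gamma(G)=\Gamma_A(G)$ is the
undirected graph on $\pi(G)$ in which $p$ and $s$ are adjacent when
$p\rightarrow s$ or $s\rightarrow p$. We are concerned with \emph{almost simple}
groups, those with $L\le G\le\Aut(L)$ for a non-abelian simple group $L$, the socle
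of $G$.

\begin{teor}
The Sylow graph of an almost simple group is connected, of diameter at most $5$.
If the socle is not sporadic, the diameter is at most $4$.
\end{teor}

The first assertion is the theorem of Kazarin, Mart\'{\i}nez-Pastor and
P\'erez-Ramos \cite{KMP}. The question arose in work of D'Aniello, De Vivo and
Giordano \cite{DDG} on classes of groups that can be recognized from Sylow
normalizers, and \cite[Section 5]{KMP} contains applications of this kind. A
computational approach to connectivity is discussed by Russo \cite{R}.

The only earlier proof of the diameter bound known to us is that of \cite{KMP}. Its
main work lies in the groups of types $A_{n-1}$, $D_n$ with $n$ odd, and $E_6$.
These are treated one family at a time, by means of primitive prime divisors,
Singer subgroups, embeddings such as $F_4(q)\le E_6^\pm(q)$ and lists of maximal
tori, and the edges found for $L$ must then be carried over to $G$. Later,
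Guralnick, Navarro and Tiep \cite{GNT} and Xu and Zhou \cite{XZ} restricted the
composition factors of groups in which $N_G(P)$, respectively $A_p(G)$, has odd
order. Their proofs also go through these three families separately.

Here the three families are handled together, in Lemma~\ref{torus}. A count shows
that a Sylow $p$-subgroup of $G$ itself fixes a suitable maximal torus. An element
of the Weyl group has determinant $-1$ on the $p$-torsion of the corresponding
finite torus, and by Lemma~\ref{det} this already gives $p\rightarrow 2$. There is
no need to describe the Sylow subgroup or to exhibit an involution normalizing it.
We use the classification of the finite simple groups, the textbook facts listed in
Section~\ref{prel}, and the classes of elements of prime order in the sporadic
groups. No result of \cite{KMP}, \cite{GNT} or \cite{XZ} is used.

Several ideas are borrowed. From \cite{KMP} come the plan of measuring distances
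from the prime $2$, the use of real elements, the treatment of the alternating
groups and of $L_2(3^t)$, the symmetric group permuting equal blocks, and the
joining of the primes outside $\pi(L)$ to the characteristic. The conjugacy
argument in Lemma~\ref{semi} is standard; for real elements see \cite{TV} and
\cite[Proposition 3.1]{TZ}. The involution in Lemma~\ref{char} is a uniform version
of those chosen diagram by diagram in \cite{XZ}. The tori in Lemma~\ref{torus} are
familiar from the Sylow theory of reductive groups \cite{BM}.

\section{Preliminaries}\label{prel}
The $p$-part of a non-zero integer $a$ is denoted by $a_p$. We need the usual rule
for lifting the exponent.

\begin{lem}\label{lte}
Let $p$ be an odd prime, let $u$ be an integer prime to $p$ with $|u|>1$, and let
$e$ be the order of $u$ modulo $p$. For $d\ge1$, the number $(u^d-1)_p$ equals
$(u^e-1)_p\,d_p$ if $e\mid d$, and $1$ otherwise.
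\end{lem}

We do not count the Tits group among the groups of Lie type. A simple group of Lie
type then has the form $L=\bG^F/Z(\bG)^F$, where $\bG$ is a \emph{simply connected}
simple algebraic group over $\overline{\FF}_r$, $r$ is a prime, and $F$ is a
Steinberg endomorphism. Fix a maximal torus $\bT_0$ of $\bG$, with Weyl group $W$,
simple roots $\Pi$, root elements $x_\alpha(c)$ and coroot lattice $Y$. Thus
$\bT_0=Y\otimes\overline{\FF}_r^{\times}$. Let $\Delta$ be the group of abstract
automorphisms of $\bG$ generated by $\varphi:x_\alpha(c)\mapsto x_\alpha(c^r)$ and
the standard graph automorphisms, the exceptional ones included. We take
$F\in\Delta$. The positive roots determine a Sylow $r$-subgroup $U$ of $L$, and
$\hat L\unlhd\Aut(L)$ denotes the group of inner-diagonal automorphisms.

\begin{lem}\label{aut} \emph{\cite[Sections 2.5 and 2.6]{GLS}}
Let $C$ be the centralizer of $F$ in $\Inn(\bG)\Delta$.

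(a) The natural map $C\to\Aut(L)$ is onto, with kernel $\langle F\rangle$.

(b) The image $\Delta_0$ of $C\cap\Delta$ normalizes $U$, and
$\Aut(L)=\hat L\Delta_0$. Moreover $r\nmid|\hat L:L|$ and $\pi(\hat L)=\pi(L)$. The
group $\Delta_0$ is abelian, except that $|\Delta_0'|=3$ for $L=D_4(q)$.

(c) $C_{\Aut(L)}(U)\le U$.
\end{lem}

\begin{lem}\label{conj} \emph{\cite[Theorem 3.5.6 and Section 3.7]{Ca}}
Semisimple elements of $\bG^F$ that are conjugate in $\bG$ are conjugate in $\bG^F$.
\end{lem}

Following \cite{KMP}, call $L$ \emph{fine} unless $\bG$ has type $A_{n-1}$
($n\ge3$), $D_n$ ($n\ge5$ odd) or $E_6$. Equivalently, $L$ is fine when $-1\in W$.

Suppose that $L$ is not fine. Then $\Delta=\langle\varphi\rangle\times\langle\gamma\rangle$,
where the graph automorphism $\gamma$ acts on $\bT_0$ as $-w_0$, with $w_0$ the
longest element of $W$. We have $F=\varphi^t$ or $F=\gamma\varphi^t$, and we put
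\[u=r^t\qquad\text{or}\qquad u=-r^t\]
accordingly. In both cases $F$ acts on $\bT_0$ as the $u$-th power map followed by
an element of $W$. Say that an $F$-stable maximal torus $\bT$ has \emph{type}
$w\in W$ if there is $c\in\Inn(\bG)$ such that $\bT=c(\bT_0)$ and $c^{-1}Fc$ acts on
$\bT_0$ as $uw:x\mapsto w(x)^u$. (For twisted groups this differs from the customary
labelling by the factor $w_0$.)

\begin{lem}\label{tori} \emph{\cite[Sections 2.4, 2.9 and 3.3]{Ca}}
Suppose that $L$ is not fine.

(a) Up to a power of $r$, $|\bG^F|$ equals $\prod_i|u^{d_i}-1|$, where the $d_i$
are the degrees of $W$. Their product is $|W|$. They are $2,3,\dots,n$ in type
$A_{n-1}$, and $2,4,\dots,2n-2,n$ in type $D_n$. In type $E_6$, $|W|=2^73^45$.

(b) For each $w\in W$ the tori $\bT$ of type $w$ form one $\bG^F$-conjugacy class.
We have $|\bT^F|=|\det_Y(uw-1)|$, and $c$ induces an isomorphism from $C_W(w)$ onto
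$N_{\bG^F}(\bT)/\bT^F$.
\end{lem}

\section{Properties of the graph $\Gamma(G)$}
Arrows always refer to the group $G$. We denote distance in $\Gamma(G)$ by $\rho$
and the diameter by $\di(\Gamma(G))$. A bound on the diameter is understood to
include connectivity.

\begin{lem}\label{det}
Let $G$ be a group, $P\in\Syl_p(G)$, and let $V$ be an elementary abelian normal
subgroup of $P$. If an element of $N_G(V)$ acts on $V$ with determinant
$k\in\FF_p^\times$, then $p\rightarrow s$ for every prime $s$ dividing the order
of $k$.
\end{lem}
\noindent\textbf{Proof.} Let $H=N_G(V)$ and let $K$ be the kernel of
$\det_V:H\to\FF_p^\times$. Then $K$ contains $C_G(P)$, which centralizes $V$, and it
contains $P$, since $\FF_p^\times$ is a $p'$-group. The Frattini argument gives
$H=KN_H(P)$. So $H/K$ is a quotient of $N_H(P)/PC_G(P)\le A_p(G)$.\qed

\medskip
An element of order $p$ is \emph{$p$-central} if it lies in the centre of a Sylow
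$p$-subgroup.

\begin{cor}\label{power}
Let $L\unlhd G$ and $p\in\pi(L)$, and let $k$ be an integer prime to $p$. If each
$p$-central element $z$ of $L$ is conjugate in $G$ to $z^k$, then $p\rightarrow s$
for every prime $s$ dividing the order of $k$ modulo $p$. In particular
$p\rightarrow2$ if $p$ is odd and these elements are real, that is, conjugate to
their inverses.
\end{cor}
\noindent\textbf{Proof.} As $1\ne P\cap L\unlhd P$, there is an element $z$ of order
$p$ in $Z(P)\cap L$. Take $V=\langle z\rangle$.\qed

\medskip
In the next two lemmas $G$ is almost simple and its socle $L$ is of Lie type. When
$L$ is not fine and $p\ne r$, we let $e(p)$ be the order of $u$ modulo $p$.

\begin{lem}\label{semi}
Let $p\in\pi(L)\setminus\{2,r\}$. If $L$ is fine, then $p\rightarrow2$. Otherwise
$p\rightarrow s$ for every prime $s$ dividing $e(p)$.
\end{lem}
\noindent\textbf{Proof.} An element of order $p$ in $L$ is the image of a semisimple
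element $x\in\bG^F$. Writing $\sim$ for conjugacy in $\bG$, we have $x\sim y$ for
some $y\in\bT_0$. If $-1\in W$, then $x\sim y\sim y^{-1}\sim x^{-1}$. Otherwise
$x=F(x)\sim F(y)\sim y^u\sim x^u$. Now apply Lemma~\ref{conj} and
Corollary~\ref{power}.\qed

\begin{lem}\label{char}
(a) $r\rightarrow s$ for every $s\in\pi(G)\setminus\pi(L)$.

(b) If $r$ is odd and $\bG$ is not of type $A_1$, then $r\rightarrow2$.
\end{lem}
\noindent\textbf{Proof.} Let $P\in\Syl_r(G)$. By Lemma~\ref{aut}(b), the index of
$U\Delta_0$ in $\Aut(L)$ is prime to $r$. Replacing $G$ by a conjugate in $\Aut(L)$,
we may assume that $P\le U\Delta_0$. Then $P$ normalizes $U$, so $U\le P$ and
$P=U(P\cap\Delta_0)$. By Lemma~\ref{aut}(c), $A_r(G)=N_G(P)/P$.

(a) The Frattini argument for $G'P\unlhd G$ gives $G=G'N_G(P)$. By
Lemma~\ref{aut}(b), $G'\le\hat L\Delta_0'$ is a $\pi(L)$-group. Hence $s$ divides
$|N_G(P)|$.

(b) Put $h=\prod_{\alpha\in\Pi}\alpha^\vee(-1)\in\bT_0$. The factors are permuted by
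$\Delta$, so $\Delta$ fixes $h$; in particular $h\in\bG^F$. The Dynkin diagram has an
end node $\beta$ whose neighbour $\alpha$ is at least as long as $\beta$. Then
$\langle\beta,\alpha^\vee\rangle=-1$, so $\beta(h)=-1$ and $h\notin Z(\bG)$. The
image of $h$ in $L$ is therefore an involution. It normalizes $U$ and centralizes
$\Delta_0$, so it normalizes $P$.\qed

\section{Proof of the Main Theorem}
From now on $G$ is almost simple with socle $L$. By the classification, $L$ is
alternating, sporadic, the Tits group, or of Lie type.

\subsection*{Alternating and sporadic groups}
\begin{thm}\label{alt}
If $L$ is alternating of degree $n\ge5$, then $\di(\Gamma(G))\le4$.
\end{thm}
\noindent\textbf{Proof.} As $\Out(L)$ is a $2$-group, $\pi(G)=\pi(L)$. Let $z\in L$
have odd prime order $p$. In $S_n$ it is conjugate to all its non-trivial powers.

If $p\le n-2$, then $z$ has two fixed points or two $p$-cycles. Interchanging them
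gives an odd permutation that commutes with $z$. So $z$ is real in $L$, and
$p\rightarrow2$ by Corollary~\ref{power}.

If $p\ge n-1$, then $p\ge5$. Choose $g\in S_n$ with $z^g=z^2$. Then $g^2\in L$
conjugates $z$ to $z^4\ne z$. By Corollary~\ref{power}, $p\rightarrow s$ for some
prime $s\le(p-1)/2\le n-2$. Thus $\rho(p,2)\le2$ for every vertex $p$.\qed

\begin{thm}\label{spor}
If $L$ is sporadic, then $\di(\Gamma(G))\le5$. If $L$ is the Tits group, then
$\di(\Gamma(G))\le2$.
\end{thm}
\noindent\textbf{Proof.} Again $\pi(G)=\pi(L)$. The classes and power maps in
\cite{Atlas} show that, for odd $p$, the $p$-central elements $z$ of $L$ are real
except in the cases tabulated below. In those cases $z$ is conjugate to $z^k$ for
all non-zero squares $k$ modulo $p$. The second column gives a prime divisor $s$ of
$(p-1)/2$.
\[
\begin{array}{c|c|l}
p&s&L\\ \hline
7&3&M_{22},\ M_{23},\ M_{24},\ McL,\ J_4\\
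11&5&M_{11},\ M_{12},\ M_{22},\ M_{23},\ HS,\ McL,\ Co_3,\ Fi_{22},\ Ly\\
19&3&J_3,\ HN\\
23&11&M_{23},\ M_{24},\ Co_1,\ Co_2,\ Co_3,\ Fi_{23},\ Fi_{24}',\ B,\ M\\
31&3&O'N,\ Th,\ B,\ M\\
47&23&B,\ M\\
59&29&M\\
71&5&M
\end{array}
\]
By Corollary~\ref{power}, $p\rightarrow s$ in the tabulated cases and
$p\rightarrow2$ in all others. This settles the Tits group, and shows that
$\rho(p,2)\le2$ for $p\ne23,47$, and $\rho(23,2)\le3$. If $47$ is a vertex, then
$11\rightarrow2$, so $\rho(23,2)\le2$ and $\rho(47,2)\le3$. Hence every vertex is
within distance $3$ of the prime $2$, and at most one is at distance exactly $3$.\qed

\begin{rem*}
As noted in \cite{KMP}, the bound $5$ is attained by $M_{23}$. Its graph is the path
$23\rightarrow11\rightarrow5\rightarrow2\leftarrow3\leftarrow7$.
\end{rem*}

\subsection*{Almost simple groups with fine socle}
\begin{thm}\label{fine}
If $L$ is a fine group of Lie type, then $\di(\Gamma(G))\le4$.
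\end{thm}
\noindent\textbf{Proof.} By Lemmas~\ref{semi} and \ref{char}(a), every vertex other
than $2$ and $r$ is adjacent to $2$ or to $r$. So it suffices to show that
$\rho(r,2)\le2$. By Lemma~\ref{char}(b) we may assume that $L=L_2(q)$, with $q=r^t$
odd.

For $k\in\FF_r^\times$, conjugation by $\diag(k,1)$ raises every upper unitriangular
matrix to its $k$-th power. The image of $\diag(k,1)$ in $PGL_2(q)$ lies in $L$ when
$k$ is a square in $\FF_q$. If $r>3$, then Corollary~\ref{power} with $k=4$ gives
$r\rightarrow s$ for some prime $s$ dividing $r-1$. As $s\in\pi(L)\setminus\{r\}$,
either $s=2$ or $s\rightarrow2$.

Let $r=3$. If $t$ is even or $PGL_2(q)\le G$, then $k=-1$ gives $3\rightarrow2$.
Otherwise $|G:L|$ is odd and $q\equiv3\pmod8$, so $|G|_2=4$. The subgroup
$L_2(3)\cong A_4$ then contains a Sylow $2$-subgroup of $G$, and $2\rightarrow3$.\qed

\subsection*{Almost simple groups with socle $L_n^\pm(q)$, $P\Omega_{2n}^\pm(q)$ or $E_6^\pm(q)$}
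In this subsection $L$ is of Lie type and is not fine.

\begin{lem}\label{torus}
Let $p\in\pi(L)\setminus\{2,r\}$. If $e(p)=1$ or $p$ divides $|W|$, then
$p\rightarrow2$.
\end{lem}
\noindent\textbf{Proof.} By Lemma~\ref{semi} we may assume that $e=e(p)$ is odd. For
$w\in W$ let $E_w$ be the space of fixed vectors of $uw$ on $Y/pY$. We first find
$w$ such that
\begin{itemize}
\item[(i)] $|\bG^F|_p$ divides $\det_Y(uw-1)\,|C_W(w)|$, and
\item[(ii)] some element of $C_W(w)$ has determinant $-1$ on $E_w$.
\end{itemize}

If $e=1$, take $w=1$. Lemmas~\ref{lte} and \ref{tori}(a) give
$|\bG^F|_p=(u-1)_p^{|\Pi|}\,|W|_p$, and any reflection has determinant $-1$ on
$E_1=Y/pY$.

If $e>1$, then $p$ divides $|W|$ and $p>2e\ge6$. So the type is $A_{n-1}$ or $D_n$,
with $p\le n$, and $m=\lfloor n/e\rfloor\ge2$. The lattice $Y$ consists of the
vectors of $\mathbb Z^n$ with zero, respectively even, coordinate sum. Thus $Y/pY$ is
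the sum-zero hyperplane of $\FF_p^n$, respectively all of $\FF_p^n$. Let
$w\in S_n\le W$ be a product of $m$ disjoint $e$-cycles. Its centralizer contains a
group $S_m$ permuting these cycles. Since $e$ and $p$ are odd, halving an even $d$
does not change $(u^d-1)_p$. Also $(u-1)_p=1$. Hence in both types
\[|\bG^F|_p=\prod_{d=1}^n(u^d-1)_p=(u^e-1)_p^m\,(m!)_p,\qquad
\bigl(\det\nolimits_Y(uw-1)\bigr)_p=(u^e-1)_p^m,\]
which gives (i). A vector of $\FF_p^n$ is fixed by $uw$ exactly when it vanishes
outside the $m$ cycles and is a multiple of $(1,u,\dots,u^{e-1})$ along each of
them. Such vectors have coordinate sum $0$. So $E_w$ is the natural permutation
module for $S_m$, and a transposition of $S_m$ gives (ii).

\smallskip
Next we check that $\Aut(L)$ permutes the tori of type $w$. Let $\bT=c(\bT_0)$ be
one of them, with $c$ as in the definition of type, and let $a\in C$. Since $w_0$ is
induced by an inner automorphism, we can write $ac=c_1b$, where $c_1\in\Inn(\bG)$ and
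$b$ acts on $\bT_0$ as $x\mapsto x^{\pm r^i}$ for some integer $i$. Then
$a(\bT)=c_1(\bT_0)$, and $c_1^{-1}Fc_1=b(c^{-1}Fc)b^{-1}$ still acts on $\bT_0$ as
$uw$. So $a(\bT)$ has type $w$. As $F$ fixes each of these tori, we obtain an action
of $C/\langle F\rangle=\Aut(L)$.

By Lemma~\ref{tori}(b) and (i), the number of tori of type $w$ is prime to $p$.
Therefore $P\in\Syl_p(G)$ fixes one of them, say $\bT$. Let
$E=\{x\in\bT^F\mid x^p=1\}$ and let $V=E/(E\cap Z(\bG))$ be its image in $L$. Then
$P$ normalizes the $p$-group $V$, so $V\unlhd P$. The automorphism $c$ identifies
$E_w$ with $E$. By Lemma~\ref{tori}(b) and (ii), some $g\in N_{\bG^F}(\bT)$ has
determinant $-1$ on $E$. As $g$ centralizes $E\cap Z(\bG)$, it also has determinant
$-1$ on $V$. Lemma~\ref{det} now gives $p\rightarrow2$.\qed

\begin{thm}\label{rest}
If $L$ is of Lie type and is not fine, then $\di(\Gamma(G))\le4$.
\end{thm}
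\noindent\textbf{Proof.} We show that $\rho(p,2)\le2$ for every vertex $p$.
Lemma~\ref{char} gives $\rho(r,2)\le1$ and deals with the primes outside $\pi(L)$.
Let $p\in\pi(L)\setminus\{2,r\}$. If $e(p)=1$, apply Lemma~\ref{torus}. Otherwise
choose a prime $s$ dividing $e(p)$, so that $p\rightarrow s$ by Lemma~\ref{semi}. By
Lemma~\ref{tori}(a), $e(p)$ divides some $d_i$, and hence $s$ divides $|W|$. Also
$s\in\pi(L)$, because $W$ is a section of $L$ by Lemma~\ref{tori}(b) with $w=1$. So
either $s\in\{2,r\}$, or $s\rightarrow2$ by Lemma~\ref{torus}. In both cases
$\rho(s,2)\le1$.\qed

\medskip
Theorems~\ref{alt}, \ref{spor}, \ref{fine} and \ref{rest} cover all socles, and
together they prove the Main Theorem.

\end{document}
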